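\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Non-extension of completely positive maps]
{On the non-extension of completely positive maps to Haagerup
non-commutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\varphi$ be a normal faithful state on a von Neumann algebra $M$, with
density $D\in L^1(M,\varphi)$. Le Merdy and Zadeh proved that if $1\leq p<2$ and
$\vert 2\theta-1\vert>\sqrt{p-1}$, then a unital completely positive map $T$
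preserving $\varphi$ may induce an unbounded map
$T_{p,\theta}\colon D^{\frac{1-\theta}{p}}xD^{\frac{\theta}{p}}\mapsto
D^{\frac{1-\theta}{p}}T(x)D^{\frac{\theta}{p}}$ on the Haagerup space
$L^p(M,\varphi)$. We give a short proof of this theorem, based on one explicit
rank two map on $B(\ell^2)$ and on H\"older's inequality. The same map works
throughout the larger range $\vert 2\theta-1\vert>p-1$, which is optimal.
\end{abstract}

\maketitle

\noindent
{\it 2020 Mathematics Subject Classification:} 46L51.

\smallskip
\noindent
{\it Key words:} Haagerup $L^p$-spaces, completely positive maps, extensions.

\section{Introduction}\label{Intro}
Let $\varphi$ be a normal faithful state on a von Neumann algebra $M$, and
consider a positive map $T\colon M\to M$ with $\varphi\circ T\leq\varphi$.
When $\varphi$ is a trace, $T$ acts boundedly on all the associated
non-commutative $L^p$-spaces \cite[Lemma 1.1]{JX}. For a general state one works
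with Haagerup's spaces $L^p(M,\varphi)$. There is then a one-parameter family of
natural embeddings of $M$ into $L^p(M,\varphi)$, and each of them gives a
candidate for the extension of $T$. Namely, if $D\in L^1(M,\varphi)$ is the
density of $\varphi$, one sets, for $1\leq p<\infty$ and $\theta\in[0,1]$,
\begin{equation}\label{T}
T_{p,\theta}\Bigl(D^{\frac{1-\theta}{p}}xD^{\frac{\theta}{p}}\Bigr)
=D^{\frac{1-\theta}{p}}T(x)D^{\frac{\theta}{p}},\qquad x\in M.
\end{equation}
Haagerup, Junge and Xu proved that $T_{p,\frac12}$ is bounded
\cite[Theorem 5.1]{HJX}, and asked whether the same holds for the other values
of $\theta$.

Le Merdy and Zadeh answered in the negative. Their main theorem
\cite[Theorem 6.1]{LZ} says that if $1\leq p<2$ and
\begin{equation}\label{Old}
0\leq\theta<\tfrac12\bigl(1-\sqrt{p-1}\bigr)
\qquad\hbox{or}\qquad
\tfrac12\bigl(1+\sqrt{p-1}\bigr)<\theta\leq 1,
\end{equation}
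then $T_{p,\theta}$ is unbounded for some $(M,\varphi)$ and some unital
completely positive $T$ with $\varphi\circ T=\varphi$. Their proof, the only
earlier one that we know of, has three steps. Kosaki's interpolation theorem
\cite{Ko} is used to express $\norm{T_{p,\theta}}$ in terms of Schatten norms
when $M$ is a matrix algebra. An optimization and a second order Taylor
expansion then yield a map on $M_2$ with $\norm{T_{p,\theta}}>1$. Finally, an
infinite tensor power of this map is constructed with the help of conditional
expectations and of the extension theorem of \cite{HJX}. In the opposite
direction, they proved that $T_{p,\theta}$ is bounded if $T$ is $2$-positive and
$1-p/2\leq\theta\leq p/2$. The values of $\theta$ between this interval and
(\ref{Old}) were left open \cite[Remark 6.3]{LZ}.

The purpose of this note is to give a direct proof which needs none of these
three steps. We write down one unital completely positive, state preserving map
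$T$ on $B(\ell^2)$, and we test $T_{p,\theta}$ on matrix units. H\"older's
inequality then shows that $T_{p,\theta}$ is unbounded whenever
$\theta\notin[1-p/2,p/2]$, see Theorem \ref{Main}. This covers (\ref{Old}) as
well as all the cases left open in \cite{LZ}, see Corollary \ref{Sharp}.

The proof of Theorem \ref{Main} uses no result from \cite{LZ} or \cite{HJX}.
However, the shape of our map, a rank one perturbation of a diagonal state, and
the idea of testing it on off-diagonal matrices both come from the $2\times2$
example of \cite[Proposition 6.2]{LZ}. The two maps are compared in
Remark \ref{Compare}.

Section \ref{Extension} gathers the few properties of $L^p(M,\varphi)$ that we
need. The example and its consequences are given in Section \ref{No}.

\section{The extension problem}\label{Extension}
In this section, $\varphi$ is a normal faithful state on an arbitrary von
Neumann algebra $M$, with predual $M_*$.

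\subsection{Haagerup non-commutative $L^p$-spaces}
The spaces $L^p(M,\varphi)$, $1\leq p\leq\infty$, all lie in one $*$-algebra of
measurable operators, and $L^\infty(M,\varphi)=M$. Their construction will play
no role. We only use the following basic facts, for which see
\cite[Chapter II]{Terp} or \cite[Chapter 9]{Hiai}.

\begin{itemize}
\item[(i)] There is a linear functional $\Tr$ on $L^1(M,\varphi)$ such that
$\Tr(hx)=\Tr(xh)$ for $h\in L^1(M,\varphi)$ and $x\in M$. The map
$h\mapsto\Tr(h\,\cdotp)$ is an order isomorphism from $L^1(M,\varphi)$ onto
$M_*$.
\item[(ii)] For $1\leq p<\infty$, the space $L^p(M,\varphi)$ contains
$h^{\frac1p}$ for every positive $h\in L^1(M,\varphi)$, and its norm is given by
$\norm{y}_p=\Tr(\vert y\vert^p)^{\frac1p}$.
\item[(iii)] (H\"older's inequality.) If $1\leq p,q,r\leq\infty$ and
$\frac1p=\frac1q+\frac1r$, then $yz\in L^p(M,\varphi)$ and
$\norm{yz}_p\leq\norm{y}_q\norm{z}_r$ whenever $y\in L^q(M,\varphi)$ and
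$z\in L^r(M,\varphi)$.
\end{itemize}

The density of $\varphi$ is the positive element $D\in L^1(M,\varphi)$
determined by $\varphi=\Tr(D\,\cdotp)$. With the conventions $D^0=1$ and
$1/0=\infty$, we have $\norm{D^t}_{1/t}=1$ for all $t\in[0,1]$, by (ii). The
next lemma is standard; we include its proof.

\begin{lemma}\label{Proj}
Let $e\in M$ be a projection such that $\varphi(ex)=\varphi(xe)$ for all
$x\in M$. Then for any $0<t\leq1$,
$$
eD^t=D^te\qquad\hbox{and}\qquad\norm{eD^t}_{1/t}=\varphi(e)^t.
$$
\end{lemma}

\begin{proof}
We have $\Tr(Dex)=\varphi(ex)=\varphi(xe)=\Tr(eDx)$ for all $x\in M$, hence
$De=eD$ by (i). By functional calculus, $eD^t=D^te=(eD)^t$. By (ii), the norm of
this element is $\Tr(eD)^t=\varphi(e)^t$.
\end{proof}

\subsection{The maps $T_{p,\theta}$}
Given $1\leq p<\infty$ and $\theta\in[0,1]$, we will always write
\begin{equation}\label{ab}
a=\frac{1-\theta}{p}\qquad\hbox{and}\qquad b=\frac{\theta}{p}.
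\end{equation}
Thus $a,b\in[0,1]$ and $a+b=\frac1p$. Since $\varphi$ is faithful, $D$ has
support $1$, so $x\mapsto D^axD^b$ is one-to-one and (\ref{T}) makes sense for
any linear map $T\colon M\to M$. The map $T_{p,\theta}$ is bounded when there is
a constant $K\geq0$ such that
\begin{equation}\label{Bounded}
\bignorm{D^aT(x)D^b}_p\leq K\bignorm{D^axD^b}_p,\qquad x\in M.
\end{equation}

\section{Non-extension results}\label{No}
Here is our main result.

\begin{theorem}\label{Main}
There exist a normal faithful state $\varphi$ on $M=B(\ell^2)$ and a normal
unital completely positive map $T\colon M\to M$, with $\varphi\circ T=\varphi$,
such that $T_{p,\theta}$ is unbounded whenever $1\leq p<2$ and
\begin{equation}\label{New}
0\leq\theta<1-\frac p2\qquad\hbox{or}\qquad\frac p2<\theta\leq1.
\end{equation}
\end{theorem}

For $\theta\in[0,1]$, condition (\ref{Old}) reads
$\vert2\theta-1\vert>\sqrt{p-1}$, whereas (\ref{New}) reads
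$\vert2\theta-1\vert>p-1$. Since $\sqrt{p-1}\geq p-1$ for $1\leq p<2$, this
statement contains \cite[Theorem 6.1]{LZ}.

We first define $\varphi$ and $T$. We write the elements of $M=B(\ell^2)$ as
matrices $x=[x_{ij}]_{i,j\geq1}$ and denote the matrix units by $E_{ij}$. For
$x\in M$, set
$$
\varphi(x)=\sum_{n\geq1}2^{-n}x_{nn}
\qquad\hbox{and}\qquad
f(x)=\sum_{n\geq2}c_n(x_{1n}+x_{n1}),
\quad\hbox{where}\ c_n=\frac{2^{-n/2}}{2n}.
$$
Then $\varphi$ is a normal faithful state, and $f\in M_*$ because
$\sum_n c_n<\infty$. Consider the unitary
$s=2E_{11}-1={\rm diag}(1,-1,-1,\ldots)$ and define
\begin{equation}\label{Example}
T(x)=\varphi(x)1+f(x)s,\qquad x\in M.
\end{equation}

\begin{proposition}\label{Key}
The map $T$ is normal, unital and completely positive, and
$\varphi\circ T=\varphi$.
\end{proposition}

\begin{proof}
The map $T$ is normal since $\varphi,f\in M_*$, it is unital since $f(1)=0$, and
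it preserves $\varphi$ since $\varphi(s)=0$.

Let $x\in M$ be positive. Then $x_{n1}=\overline{x_{1n}}$, so $f(x)$ is real.
Moreover $\vert x_{1n}\vert^2\leq x_{11}x_{nn}$, hence
$$
\vert f(x)\vert
\leq\sum_{n\geq2}2\,\frac{\sqrt{x_{11}}}{2n}\,\sqrt{2^{-n}x_{nn}}
\leq\sum_{n\geq2}\Bigl(\frac{x_{11}}{4n^2}+2^{-n}x_{nn}\Bigr)
\leq\varphi(x),
$$
where the last step uses $\sum_{n\geq2}n^{-2}\leq1$. Thus $\varphi+f$ and
$\varphi-f$ are positive functionals, and positive functionals are completely
positive \cite[Chapter 3]{Pa}. As
$$
T(x)=(\varphi+f)(x)\,E_{11}+(\varphi-f)(x)\,(1-E_{11}),\qquad x\in M,
$$
the map $T$ is completely positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
In the notation (\ref{ab}), condition (\ref{New}) means that $a>\frac12$ or
$b>\frac12$. Lemma \ref{Proj} applies to each $E_{nn}$, because
$\varphi(E_{nn}x)=2^{-n}x_{nn}=\varphi(xE_{nn})$. In particular the unitary $s$
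commutes with $D^a$, so that $\norm{D^asD^b}_p=\norm{sD^{\frac1p}}_p=1$.

Let $n\geq2$. Since $T(E_{1n})=T(E_{n1})=c_ns$, we obtain
$$
\bignorm{D^aT(E_{1n})D^b}_p=\bignorm{D^aT(E_{n1})D^b}_p=c_n.
$$
Suppose that $b>\frac12$. Write $E_{1n}=E_{1n}E_{nn}$. By H\"older's inequality
and Lemma \ref{Proj},
$$
\bignorm{D^aE_{1n}D^b}_p
\leq\norm{D^a}_{1/a}\,\norm{E_{1n}}_\infty\,\norm{E_{nn}D^b}_{1/b}=2^{-nb}.
$$
A constant $K$ as in (\ref{Bounded}) would therefore satisfy
$$
K\geq 2^{nb}c_n=\frac{2^{n(b-\frac12)}}{2n}\qquad\hbox{for all}\ n\geq2,
$$
which is impossible. If $a>\frac12$, we reach the same contradiction from
$$
\bignorm{D^aE_{n1}D^b}_p
\leq\norm{D^aE_{nn}}_{1/a}\,\norm{E_{n1}}_\infty\,\norm{D^b}_{1/b}=2^{-na}.
$$
Hence $T_{p,\theta}$ is unbounded in both cases.
\end{proof}

Combined with the positive results of Le Merdy and Zadeh, Theorem \ref{Main}
gives a complete answer to \cite[Question 2.2]{LZ}.

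\begin{corollary}\label{Sharp}
For $1\leq p<\infty$ and $\theta\in[0,1]$, the following are equivalent.
\begin{itemize}
\item[(1)] $T_{p,\theta}$ is bounded for every von Neumann algebra $M$, every
normal faithful state $\varphi$ on $M$ and every $2$-positive map
$T\colon M\to M$ with $\varphi\circ T\leq\varphi$.
\item[(2)] $T_{p,\theta}$ is bounded for the map (\ref{Example}).
\item[(3)] $1-p/2\leq\theta\leq p/2$.
\end{itemize}
\end{corollary}

\begin{proof}
Proposition \ref{Key} shows that (1) implies (2). Since (3) is automatic for
$p\geq2$, Theorem \ref{Main} shows that (2) implies (3). That (3) implies (1) is
\cite[Theorem 4.1]{LZ} for $p\geq2$ and \cite[Theorem 4.3]{LZ} for $p<2$.
\end{proof}

\begin{remark}\label{Compare}
The proof explains the threshold. Positivity allows $c_n$ to be almost as large
as $\varphi(E_{nn})^{\frac12}$, whereas the boundedness of $T_{p,\theta}$
requires $c_n=O\bigl(\varphi(E_{nn})^{\max\{a,b\}}\bigr)$.

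The map on $M_2$ used in \cite[Proposition 6.2]{LZ} can be written as
$$
x\longmapsto\bigl((1-c)x_{11}+cx_{22}\bigr)1
+\sqrt{c(1-c)}\,(x_{12}+x_{21})\,(E_{12}+E_{21}),
$$
with $0<c<1$. So it also has the form (\ref{Example}), with $s=E_{12}+E_{21}$.
We made two changes. First, our $s$ commutes with $D$, so that small weights do
not reduce the norm of $D^asD^b$. This gives the optimal range. Second, our $f$
involves infinitely many entries, with arbitrarily small weights. This removes
the need for tensor powers.
\end{remark}

\begin{remark}\label{Transpose}
One cannot replace ``$2$-positive'' by ``positive'' in Corollary \ref{Sharp}.
This is shown by the usual example, the transposition $R$ on $B(\ell^2)$, which
is unital and positive and preserves the above state $\varphi$. Indeed
$\varphi(E_{ij}x)=2^{j-i}\varphi(xE_{ij})$ for all $x\in M$, hence
$DE_{ij}=E_{ij}(2^{j-i}D)$ by (i). By functional calculus,
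$D^aE_{ij}=2^{(j-i)a}E_{ij}D^a$. Since
$\vert E_{ij}D^{\frac1p}\vert=E_{jj}D^{\frac1p}$, Lemma \ref{Proj} gives
$$
\bignorm{D^aE_{ij}D^b}_p=2^{(j-i)a}\,2^{-j(a+b)}=2^{-ia-jb}.
$$
As $R(E_{ij})=E_{ji}$, the estimate (\ref{Bounded}) for $R$ forces
$K\geq2^{(i-j)(a-b)}$ for all $i,j\geq1$. Thus $R_{p,\theta}$ is unbounded for
every $1\leq p<\infty$ and every $\theta\neq\frac12$.
\end{remark}

\end{document}
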